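# Tight bounds for linear probing with k-independent hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pătraşcu and Thorup showed that linear probing with a 4-independent hash function can have expected query time $\Omega(\log n)$ at constant load. We determine, up to constant factors, the worst-case tail of the query time for every fixed independence $k\ge2$ and every load $1-\varepsilon\ge1/2$. For $\varepsilon\ge n^{-0.45}$, the worst expected query time under 3- or 4-independence is $\Theta(\varepsilon^{-2}\log^2(1/\varepsilon)\log n)$. Under 2-independence it is $\Theta(\varepsilon^{-1}\log(1/\varepsilon)\sqrt n)$, which corrects a previously claimed upper bound. At constant load, $k$-independence guarantees a bounded $\gamma$-th moment exactly when $k\ge2\lfloor\gamma\rfloor+3$, so bounded variance requires 7-independence. We also give tight bounds on the construction time and the longest run.

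## 1. Introduction

A set $S$ of $n=(1-\varepsilon)t$ keys, with $0<\varepsilon\le1/2$, is inserted by linear probing into a cyclic table of $t$ cells. The hash function $h$ is *$k$-independent*: any $k$ distinct keys receive independent uniform values. Fix a query key $q\notin S$. We study three quantities.

- $T$ is the number of consecutive occupied cells starting at $h(q)$. Searching for or inserting $q$ takes $T+1$ probes.
- $D$ is the total displacement of the stored keys. Building the table takes $n+D$ probes.
- $M$ is the length of the longest *run*, a maximal interval of occupied cells.

Throughout, $k$ is fixed and $t$ is sufficiently large in terms of $k$. The constants $C,c$ and all implied constants depend only on $k$, and on $\gamma$ when we discuss $\gamma$-th moments. "Worst case" means the supremum over $k$-independent $h$. Put
$$a=\lfloor (k-1)/2\rfloor,\qquad b=\lfloor k/2\rfloor,\qquad \lambda=\log_2(2/\varepsilon).$$

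### Previous results

For fully random hashing, Knuth [6] obtained expected query time $\Theta(\varepsilon^{-2})$ and construction time $\Theta(n/\varepsilon)$. Pagh, Pagh and Ružić [2] proved that 5-independence gives constant expected time at constant load. Pătraşcu and Thorup [3] sharpened this to $O(\varepsilon^{-2})$.

The best lower bounds I know of are those of Pătraşcu and Thorup [1], all at constant load. Their main theorem gives $\mathbb ET=\Omega(\log n)$ for $k=4$. They also prove $\mathbb ET=\Omega(\sqrt n)$ for $k=2$ and $\mathbb ED=\Omega(n\log n)$ for $k=3$.

For $k=5$, the variance is described in [3, 4] as "only known to be $O(\log n)$". Knudsen and Stöckel [5] construct $k$-independent functions that send $\Omega(n^{1/k})$ keys to one cell, which forces a run of that length.

### New results

**Theorem 1 (expected costs).** For $n^{-0.45}\le\varepsilon\le1/2$, the worst-case expectations are as follows, up to constant factors.

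| | $\mathbb ET$ | $\mathbb ED$ | $\mathbb EM$ |
|---|---|---|---|
| $k=2$ | $\lambda\varepsilon^{-1}\sqrt n$ | $\lambda\varepsilon^{-1}n\log n$ | $\lambda\varepsilon^{-1}\sqrt n$ |
| $k=3$ | $\lambda^2\varepsilon^{-2}\log n$ | $\lambda\varepsilon^{-1}n\log n$ | $\lambda\varepsilon^{-1}\sqrt n$ |
| $k=4$ | $\lambda^2\varepsilon^{-2}\log n$ | $\varepsilon^{-1}n$ | $\varepsilon^{-2}(\varepsilon^2n)^{1/3}$ |
| $k\ge5$ | $\varepsilon^{-2}$ (known) | $\varepsilon^{-1}n$ (known) | $\varepsilon^{-2}(\varepsilon^2n)^{1/(b+1)}$ |

The main theorem of [1] is the constant-$\varepsilon$ case of the entry for $\mathbb ET$ with $k=4$.

The entry for $\mathbb ET$ with $k=2$ shows that the upper bound $O(\sqrt n/\varepsilon)$ in Theorem 1 of [1] (arXiv version) is false as $\varepsilon\to0$. The proof there counts the keys that must be moved into a run without subtracting the $\sqrt n$ keys that each interval holds initially. Its conclusion at constant load remains true.

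The columns for $T$ and $M$ follow from a stronger result, valid for all $0<\varepsilon\le 1/2$. For an integer threshold $L$, write
$$x=\varepsilon^2L,\qquad R=t/L,$$
and define
$$
\Phi_k(L)=\begin{cases}
\min\{1,\ \lambda^2R/x\}&k=2,\\
\min\{1,\ \lambda^2/x\}&k=3,\\
\min\{1,\ \lambda^2/x,\ \log^2(2+R/x)/x,\ R/x^2\}&k=4,\\
\min\{1,\ x^{-a},\ Rx^{-b}\}&k\ge5,
\end{cases}
$$
$$
\Psi_k(L)=\begin{cases}
\min\{1,\ \lambda^2R/x\}&k=2,3,\\
\min\{1,\ Rx^{-b}\}&k\ge4.
\end{cases}
$$

**Theorem 2 (tails).** Let $k\ge2$.

1. For every $k$-independent $h$ and every $1\le L\le t$, we have $\Pr[T\ge L]=O(\Phi_k(L))$ and $\Pr[M\ge L]=O(\Psi_k(L))$.
2. For every $1\le L\le t/400$, each of these bounds is attained, up to a constant factor, by some $k$-independent $h$.
3. For odd $k$, a single $k$-independent $h$ has $\Pr[T\ge L]=\Omega(\Phi_k(L))$ for all $L\le t/400$. For even $k\ge4$, a single $k$-independent $h$ does so for all $L\le\min\{t/400,\sqrt t/\varepsilon\}$.

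**Corollary 3 (moments).** At any fixed load in $[1/2,1)$ and for any real $\gamma>0$, $k$-independence guarantees $\mathbb ET^\gamma=O(1)$ if and only if $k\ge2\lfloor\gamma\rfloor+3$.

For $k\ge5$ and $\varepsilon\ge n^{-0.45}$, the worst-case value of $\mathbb ET^a$ is $\Theta(\varepsilon^{-2a}\log n)$. In particular, the worst-case variance for $k=5,6$ is $\Theta(\varepsilon^{-4}\log n)$.

### Method and credit

The lower bounds are the main contribution. As in [1], we cluster keys near the query and compensate elsewhere. We place the different scales in disjoint blocks to the left of the query, where they do not interfere with one another.

To correct the distributions exactly, we use the duality and hypercontractivity argument of O'Donnell and Zhao [7]; see also Austrin and Håstad [10]. The factors of $\lambda$ come from a discrete Hilbert kernel, in the spirit of Menshov's example for the Rademacher–Menshov inequality. Narayanan [9] found a related logarithmic effect for random walks with pairwise independent steps. The upper bounds use moments and dyadic decompositions, as in [2, 3, 9].

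## 2. Upper bounds on the tails

For an interval $I$, let $X(I)$ count the stored keys hashing to $I$, and put
$$\Delta(I)=X(I)-(1-\varepsilon)|I|.$$
Extend the table periodically to $\mathbb Z$. A full period has $\Delta=0$. We use two elementary facts.

- **(F1)** If $I$ is a prefix of a run, every key stored in $I$ hashes to $I$. Hence $\Delta(I)\ge\varepsilon|I|$.
- **(F2)** If $|I|\le t$ and $X(I)\ge|I|$, the last cell of $I$ is occupied. Otherwise all keys hashing to $I$ would be stored in its other $|I|-1$ cells.

If the stored keys are $2d$-independent, the standard moment bound for sums of indicators gives
$$\mathbb E\,\Delta(I)^{2d}\le C|I|^d.\tag{1}$$

Let $J$ be an interval whose length $\ell$ is a power of two. For a power of two $K\le\ell$, cut $J$ into $K$ equal pieces. Let $Z_K(J)$ be the maximum of $|\Delta(I)|$ over intervals $I$ that are unions of pieces. Call $J$ *heavy* if it contains any interval $I$ with $\Delta(I)\ge\varepsilon\ell/4$.

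**Lemma 4.**

(a) Under 2-independence, $\mathbb EZ_K(J)^2\le C\ell\log^2(2K)$ and $\Pr[J\text{ heavy}]\le C\lambda^2/(\varepsilon^2\ell)$.

(b) Under $2d$-independence with $d\ge2$, $\mathbb EZ_\ell(J)^{2d}\le C\ell^d$ and $\Pr[J\text{ heavy}]\le C(\varepsilon^2\ell)^{-d}$.

*Proof.* Let $Y_i$ be the maximum of $|\Delta|$ over the $2^i$ dyadic pieces of $J$ of length $\ell/2^i$. Dyadic decomposition gives $Z_K\le2\sum_{i=0}^{\log_2K}Y_i$. By (1),
$$\|Y_i\|_{2d}\le C\sqrt\ell\;2^{-i(d-1)/(2d)}.$$
Summing proves both moment bounds. Markov's inequality completes (b).

For (a), let $g$ be the largest power of two at most $\max\{1,\varepsilon\ell/16\}$. Rounding $I$ outward to pieces of length $g$ decreases $\Delta(I)$ by at most $2(g-1)\le\varepsilon\ell/8$. So a heavy $J$ has $Z_{\ell/g}(J)\ge\varepsilon\ell/8$, where $\ell/g\le32/\varepsilon$. Apply Markov's inequality. ∎

**Proof of Theorem 2(1).** Below, $\ell$ ranges over the powers of two in $[L,2t)$.

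*Global bound.* If $M\ge L$, some run has length in $(\ell/2,\ell]$. By (F1), one of the $O(t/\ell)$ intervals $[i\ell,(i+2)\ell)$, $0\le i\le t/\ell$, is heavy. A union bound and Lemma 4 give
$$\Pr[T\ge L]\le\Pr[M\ge L]=O(\Psi_k(L)).$$

*Local bound.* Put $J_\ell=[h(q)+L-\ell,\ h(q)+L)$. If $T\ge L$, then by (F1) some $J_\ell$ has a suffix $I$ with $\Delta(I)\ge\varepsilon\ell/2$. Given $h(q)$, the stored keys are $2a$-independent. Summing Lemma 4 over $\ell$ bounds $\Pr[T\ge L]$ by $O(\lambda^2/x)$ for $k\ge3$, and by $O(x^{-a})$ for $k\ge5$.

*The remaining term for $k=4$.* Let $K$ be the least power of two that is at least $2+R/x$. The suffix $I$ consists of whole pieces of $J_\ell$ and one shorter remainder. So one of the following holds:

- $Z_{\min(K,\ell)}(J_\ell)\ge\varepsilon\ell/4$. Conditioning on $h(q)$ and using Lemma 4(a), this has probability $O(\log^2K/(\varepsilon^2\ell))$.
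- $\ell>K$, and some interval shorter than $\ell/K$ has $\Delta\ge\varepsilon\ell/4$. Such an interval lies, modulo $t$, in one of $O(tK/\ell)$ fixed intervals of length $2\ell/K$. By Lemma 4(b), without conditioning, this has probability $O(t/(K\varepsilon^4\ell^3))$.

Summing over $\ell$ gives $O(\log^2K/x+R/(Kx^2))=O(\log^2(2+R/x)/x)$. ∎

## 3. Gadgets

### 3.1 Prescribing low-order marginals

Identify a probability law on $[K]^m$, where $[K]=\{0,\dots,K-1\}$, with its density relative to the uniform law $U$. Norms are taken under $U$, and $\|\cdot\|$ is the $L^2$ norm.

Every function has an orthogonal decomposition $\nu=\sum_{J\subseteq[m]}\nu_J$. Here $\nu_J$ depends only on the coordinates in $J$ and has mean zero in each of them. Put $\nu^{=j}=\sum_{|J|=j}\nu_J$. The marginal density on $J$ is $\sum_{J'\subseteq J}\nu_{J'}$. Thus a law is $d$-independent exactly when $\nu^{=1}=\dots=\nu^{=d}=0$.

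For a mean-zero function $f\ge-1$ on $[K]$, let $P_f$ be the product law $\prod_i(1+f(u_i))$. Then
$$P_f^{=j}=\sum_{|J|=j}\prod_{i\in J}f(u_i),\qquad \|P_f^{=j}\|\le(\sqrt m\,\|f\|)^j.\tag{2}$$

The next lemma is the argument of [7], for a general alphabet.

**Lemma 5.** Let $\rho_K=\frac12(3\sqrt K)^{-k}$. Suppose $F=\sum_{j=1}^kF^{=j}$ and $\|F\|\le\rho_K$. Then some law $\xi$ on $[K]^m$ has $\xi^{=j}=F^{=j}$ for $1\le j\le k$.

*Proof.* Let $\mathcal W$ be the space of functions with components only in degrees $1,\dots,k$. Hypercontractivity [8, Theorem 10.21] gives $\|G\|_4\le(\sqrt3K^{1/4})^k\|G\|$ for $G\in\mathcal W$. Hölder's inequality gives $\|G\|^3\le\|G\|_1\|G\|_4^2$. Since $G$ has mean zero,
$$\max G\ge\tfrac12\|G\|_1\ge\rho_K\|G\|.$$
The projections of all laws onto $\mathcal W$ form a compact convex set. If $F$ lay outside it, a separating unit vector $G\in\mathcal W$ would satisfy
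$$\|F\|\ge\langle F,G\rangle>\max_\xi\langle\xi,G\rangle=\max G\ge\rho_K,$$
a contradiction. ∎

### 3.2 Definition of a gadget

By Lemma 4(b), we can fix an absolute integer $\Gamma\ge6$ with the following property. Under fully random hashing, with probability at least $1/2$, all subintervals of a given interval of length $19L$ have $|\Delta|\le\Gamma\sqrt L$.

Put $L_0=16(\Gamma+2)^2$. In this section $L_0\le L\le t/20$, and $y=1+x$.

A *gadget for $L$* consists of:

- an integer $K\ge2$ and a width $w\in[L,17L]$ divisible by $K$;
- for each $m$, two $(k-1)$-independent laws $\nu_m,\eta_m$ on $[K]^m$.

A *block* is an interval of $w$ cells, cut into $K$ equal *bins*. The laws assign the $m$ keys of a block to its bins. A block with $m$ keys is *tilted* if some suffix of whole bins, of total length $\sigma\le L$, receives at least
$$\sigma m/w+4\varepsilon L+2\Gamma\sqrt L$$
keys.

The gadget has *strength* $p$ if $\nu_m$ tilts the block with probability at least $p$ whenever $w/4\le m\le2w$. It has *cost* $\pi$ if, for all $m$,
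$$\nu_m^{=k}+\pi r\,\eta_m^{=k}=0,\qquad\text{where } r=\lfloor t/w\rfloor\ge R/34.\tag{3}$$

**Lemma 6.** Let a block $B$ be immediately followed by an interval $J$ of length at most $2L$, with $|\Delta(B)|,|\Delta(J)|\le\Gamma\sqrt L$. Then $w/4\le X(B)\le2w$. If $B$ is also tilted, some interval $I$ of length at most $3L$, ending where $J$ ends, has $X(I)\ge|I|+\varepsilon L$.

*Proof.* The first claim holds because $\Gamma\sqrt L\le w/4$. For the second, let $I$ be the tilted suffix together with $J$. Then $\Delta(I)\ge4\varepsilon L$ and $|I|\le3L$. ∎

**Proposition 7.** There is a gadget for $L$ with strength $\Omega(\Phi_k(L))$ and cost
$$\pi(L)=\begin{cases}0&k\text{ odd},\\ 1&k=2,\\ \min\{1,\sqrt{y/R}\}&k\ge4\text{ even}.\end{cases}$$

The proof uses two constructions. In both, we take $\nu_m=\eta_m=U$ for $m\notin[w/4,2w]$. We therefore fix $m\in[w/4,2w]$ and drop the subscript.

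For odd $k$, we make $\nu$ itself $k$-independent and take $\eta=U$. For even $k$, Lemma 5 supplies $\eta$ as soon as
$$\|\nu^{=k}\|\le\rho_K\,\pi(L)\,r.\tag{4}$$
We also use Chebyshev's inequality in this form: under a product law, a given set of bins receives at least its expected count minus $\sqrt m$ with probability at least $3/4$.

### 3.3 Gadget I: one overloaded bin

Take $K=17$ and $w=17L$. Let $f$ equal $16$ on the last bin and $-1$ elsewhere. Put $\beta=\varepsilon+(\Gamma+2)/\sqrt L\le1$.

Under $P_{\beta f}$, the expected count of the last bin exceeds $m/17$ by $16\beta m/17\ge4\beta L$. Since $\sqrt m\le6\sqrt L$, the block is tilted with probability at least $3/4$. Define
$$Q=\frac{P_{\beta f}+16^{2a+1}P_{-\beta f/16}}{1+16^{2a+1}}.$$
By (2), $Q^{=2a+1}=0$ and $\|Q^{=j}\|\le Cy^{j/2}$ for $j\le k$.

Let $p=c\min\{y^{-a},Ry^{-b}\}$, with $c$ small. The function
$$F=-\frac p{1-p}\sum_{j=1}^{2a}Q^{=j}$$
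has norm at most $Cpy^a\le\rho_{17}$. Take $\xi$ from Lemma 5 and set $\nu=pQ+(1-p)\xi$. This law is $(2a+1)$-independent, which suffices for odd $k$.

For even $k$ we have $k=2a+2=2b$, and
$$\|\nu^{=k}\|=p\|Q^{=k}\|\le Cc\min\{y,R\}.$$
Since $\pi(L)r\ge\min\{y,R\}/34$, condition (4) holds for small $c$. Thus Gadget I has cost $\pi(L)$ and strength
$$\Omega(\min\{y^{-a},Ry^{-b}\}).\tag{5}$$

### 3.4 Gadget II: a Hilbert kernel

Assume $k\le4$ and $x\ge1$. Put
$$K^*=\begin{cases}\varepsilon^{-1/14}&k=2,3,\\ \min\{1/\varepsilon,\ R/x\}^{1/14}&k=4.\end{cases}$$
Assume also that $K^*\ge K_0$, a sufficiently large odd constant. Let $K$ be the largest odd integer at most $K^*$. Then $L\ge\varepsilon^{-2}\ge K^{28}$. Take $w=K\lceil L/K\rceil\le2L$. The constants below do not depend on $K$.

**The kernel.** On $\mathbb Z_K$ define
$$H(u)=\frac2K\sum_{j=1}^{(K-1)/2}\sin\frac{2\pi ju}K.$$
It has mean zero and $|H|\le1$. Each of its nontrivial Fourier coefficients has modulus $1/K$. Hence, for uniform $\theta\in\mathbb Z_K$,
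$$\mathbb E_\theta\,H(u-\theta)H(u'-\theta)=\frac{\kappa(u,u')}{K^2},\qquad \kappa(u,u')=K\mathbf 1_{u=u'}-1.\tag{6}$$

Summing the sines gives, for $1\le u\le K/2$,
$$H(u)=\frac1K\cot\frac{\pi u}{2K}\ge\frac1{2u}\quad(u\text{ odd}),\qquad H(u)=-\frac1K\tan\frac{\pi u}{2K}\ge-\frac1K\quad(u\text{ even}).$$
Therefore, for $K/4\le s\le K/2$,
$$\sum_{u=1}^sH(u)\ge\frac{\ln s-1}4\ge\frac{\ln K}8.\tag{7}$$

**A clustered law.** Put $\beta=64(\Gamma+3)K\varepsilon/\ln K$. This is at most $1$, since $\varepsilon\le K^{-14}$. Let $Q$ be the average of $P_{\pm\beta H(\cdot-\theta)}$ over a uniform sign and a uniform $\theta$.

With probability at least $1/10$, the sign is positive and $\theta=K-1-s$ for some $s\in[K/4,K/2]$. The last $s$ bins then have total length at most $L$. By (7), their expected count exceeds $sm/K$ by at least
$$\frac{m\beta\ln K}{8K}\ge(2\Gamma+6)\varepsilon L\ge4\varepsilon L+2\Gamma\sqrt L+\sqrt m.$$
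Here we used $L/4\le m\le4L$ and $\sqrt L\le\varepsilon L$. So $Q$ tilts the block with probability at least $3/40$.

Write $\Lambda=\sum_{i<j}\kappa(u_i,u_j)$. By (2), (6) and the random sign,
$$Q^{=1}=Q^{=3}=0,\qquad Q^{=2}=\frac{\beta^2}{K^2}\Lambda,\qquad\|Q^{=4}\|\le CK^4x^2.\tag{8}$$

**A balanced law.** Define $V$ as follows. Choose $\lfloor m/K\rfloor$ disjoint groups of $K$ keys uniformly at random. Map each group to the bins by an independent uniform bijection. Place the remaining keys independently and uniformly.

Two keys in the same group have joint density $1-\kappa/(K-1)$. Hence
$$V^{=1}=0,\qquad V^{=2}=-v\Lambda,\qquad v=\frac{K\lfloor m/K\rfloor}{m(m-1)}\ge\frac1{2m}.\tag{9}$$

Now let $J$ be a set of $j\in\{3,4\}$ keys. Given the groups, the component on $J$ vanishes unless every key of $J$ shares a group with another key of $J$. That event has probability $O(K^2/m^2)$. In all cases the component has norm at most $K^{j/2}\le K^2$, since this bounds the norm of any density on $[K]^j$. Thus $\|V_J\|\le CK^4/m^2$, and orthogonality gives
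$$\|V^{=3}\|\le CK^4/\sqrt m,\qquad\|V^{=4}\|\le CK^4.\tag{10}$$

**Mixing.** For a weight $p$, put
$$p'=\frac{p\beta^2}{K^2v}\le\frac{Cpx}{\ln^2K}.$$
By (8) and (9), $pQ^{=2}+p'V^{=2}=0$.

*Case $k=2$.* Take $p=c\min\{1,R\ln^2K/x\}$, so that $p'\le r$ for small $c$. Set
$$\nu=pQ+(1-p)U,\qquad\eta=(p'/r)V+(1-p'/r)U.$$
Both laws are 1-independent, and (3) holds with $\pi=1$.

*Cases $k=3,4$.* Take $p=c\min\{1,\ln^2K/x\}$, so that $p+p'\le1/2$ for small $c$. By (10), the function $F=-p'V^{=3}/(1-p-p')$ has norm at most $CcK^{-10}\le\rho_K$. Take $\xi$ from Lemma 5 and set
$$\nu=pQ+p'V+(1-p-p')\xi.$$
This law is 3-independent, which suffices for $k=3$. For $k=4$, (8) and (10) give
$$\|\nu^{=4}\|\le CK^4(px^2+p')\le CcK^5x.$$
Since $R\ge K^{14}x$, we have $\pi(L)r=\Omega(\sqrt{xR})=\Omega(K^7x)$. Also $\rho_K=1/(162K^2)$. So (4) holds for small $c$.

In each case the strength is $\Omega(p)$.

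**Proof of Proposition 7.** Suppose Gadget II applies. Then $\ln K=\Theta(\lambda)$ for $k=2,3$, and $\ln K=\Theta(\min\{\lambda,\log(2+R/x)\})$ for $k=4$. So its strength is $\Omega(\Phi_k(L))$.

Otherwise $k\ge5$, or $x<1$, or $K^*<K_0$. In each of these cases $\Phi_k(L)=O(\min\{y^{-a},Ry^{-b}\})$, so Gadget I suffices by (5). ∎

## 4. Lower bounds on the tails

Start with a fully random function $h_0$ on $S$. To *resample* a block $B$ with $\nu$, list the $m$ keys that $h_0$ sends to $B$ in a fixed order. Assign them to bins according to $\nu_m$, and place them independently and uniformly within their bins. Disjoint blocks are resampled independently. Keys outside $S\cup\{q\}$ always receive independent uniform values.

**Lemma 8.** Resample fixed disjoint blocks $B_i$ with $(k-1)$-independent laws $\nu^{(i)}$. The result is $(k-1)$-independent. The joint law of any $k$ given keys equals the uniform law plus
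$$\sum_i\delta(B_i,\nu^{(i)}).$$
For these keys, the signed measure $\delta(B,\nu)$ depends only on $B$ and the sequence $(\nu_m^{=k})_m$, and it is linear in that sequence.

*Proof.* Condition on the set of keys in each block. At most $k$ given keys then have the same joint law as under $h_0$, unless $k$ of them lie in a single block $B$. In that case, the density of their bins is $1$ plus the component of $\nu_m^{=k}$ on those keys. Average over the set of keys in $B$, whose distribution does not depend on the other blocks. ∎

### 4.1 The query time

Let $\mathcal L\subseteq[L_0,t/20]$ be a set of scales whose consecutive ratios are at least 18. For each $L\in\mathcal L$, take the gadget of Proposition 7, with parameters $w_L,r_L,\nu^L,\eta^L$. Put
$$\Pi=1+\sum_{L\in\mathcal L}\pi(L).$$

Choose $h(q)$ uniformly and independently of $h_0$. Then independently choose one of the following modes.

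- **Attack**, with probability $1/\Pi$. For every $L\in\mathcal L$, resample the block $B_L=h(q)+[-L-w_L,-L)$ with $\nu^L$. These blocks are disjoint, because $L+w_L\le18L<t$.
- **Repair $L$**, with probability $\pi(L)/\Pi$. Starting at an independent uniform cell, lay out $r_L$ consecutive blocks of width $w_L$. Resample each with $\eta^L$.

**The function is $k$-independent.** Given $h(q)$, any $k-1$ stored keys are independent and uniform, by Lemma 8.

Now fix $k$ stored keys. Let $\bar\delta_L$ be the average of $\delta(B,\cdot)$ over all $t$ positions of a block of scale $L$. Every block in every mode has a uniformly distributed position. So the joint law of the $k$ keys differs from uniform by
$$\frac1\Pi\sum_{L\in\mathcal L}\Big(\bar\delta_L(\nu^L)+\pi(L)\,r_L\,\bar\delta_L(\eta^L)\Big).$$
This vanishes by linearity and (3).

**Long queries.** Fix $L\in\mathcal L$, condition on the attack mode, and translate so that $h(q)=0$. With probability at least $1/2$, under $h_0$ all subintervals of $[-18L,L)$ have $|\Delta|\le\Gamma\sqrt L$.

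Resampling does not change $X(B_L)$. Nor does it change $X([-L,z])$ for $0\le z<L$. Indeed, blocks of smaller scale lie inside $[-L,0)$, and all other blocks are disjoint from $[-L,L)$ modulo $t$.

Given such an $h_0$, the block $B_L$ is tilted with probability $\Omega(\Phi_k(L))$. Lemma 6 and (F2) then show that every cell $z\in[0,L)$ is occupied. Therefore
$$\Pr[T\ge L]=\Omega(\Phi_k(L)/\Pi)\qquad\text{for all }L\in\mathcal L.\tag{11}$$

Changing $L$ by a constant factor changes $\Phi_k(L)$ and $\Psi_k(L)$ by at most a constant factor. For the bound on $T$ in Theorem 2(2), take $\mathcal L=\{\max(L,L_0)\}$. Then $\Pi\le2$.

For Theorem 2(3), take $\mathcal L=\{L_0,18L_0,18^2L_0,\dots\}$, stopping at the first scale that reaches the top of the claimed range. All these scales are at most $t/20$. For odd $k$, we have $\Pi=1$. For even $k\ge4$, the ratio
$$y/R=(L+\varepsilon^2L^2)/t$$
grows by a factor of at least 18 from each scale to the next, and it is $O(1)$ at the last scale. So $\Pi=O(1)$. Now round any threshold up to the next scale and apply (11).

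### 4.2 The longest run

We may assume $L_0\le L\le t/20$. Apply Proposition 7 with the odd independence $k'=2b+1\ge k$. Its laws $\nu_m$ are $k'$-independent.

Choose $s=\lfloor t/(19L)\rfloor$ disjoint translates of the window $[-18L,L)$. In each, resample the corresponding translate of $[-L-w,-L)$ with $\nu$. The result is $k'$-independent by Lemma 8.

Call a window *typical* if, under $h_0$, all its subintervals have $|\Delta|\le\Gamma\sqrt L$. By Markov's inequality, with probability at least $1/3$ there are at least $s/4$ typical windows. Given $h_0$, their blocks are tilted independently, each with probability $\Omega(\Phi_{k'}(L))$. By Lemma 6 and (F2), one such tilted block produces $L$ consecutive occupied cells. Thus
$$\Pr[M\ge L]=\Omega(\min\{1,R\,\Phi_{k'}(L)\})=\Omega(\Psi_k(L)).$$
This completes the proof of Theorem 2. ∎

## 5. Expectations and moments

From now on $\varepsilon\ge n^{-0.45}$. Put $N=\varepsilon^2t\ge n^{0.1}$, so that $R=N/x$.

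**The column $\mathbb EM$.** Let $L^*=\lambda\sqrt t/\varepsilon$ for $k=2,3$, and $L^*=\varepsilon^{-2}N^{1/(b+1)}$ for $k\ge4$. Then $L^*=o(t)$ and
$$\Psi_k(L)=\min\{1,(L^*/L)^{b+1}\}.$$
Summing over $L$ gives $\mathbb EM=O(L^*)$. Theorem 2(2) at $\lfloor L^*\rfloor$ gives the matching lower bound.

**The column $\mathbb ET$.** For $k=2$ the same argument applies, since $\Phi_2=\Psi_2$. For $k\ge5$, the bounds $\min\{1,x^{-2}\}$ sum to $O(\varepsilon^{-2})$, and $\Phi_k(\lfloor\varepsilon^{-2}\rfloor)=1$.

For $k=3,4$, summing $\lambda^2/(\varepsilon^2L)$ gives $O(\lambda^2\varepsilon^{-2}\log n)$. For the lower bound, consider the thresholds with $\lambda^2\le x\le N^{1/4}$. They lie in the range of Theorem 2(3). They also satisfy $R/x\ge\sqrt N$, so $\log(2+R/x)=\Omega(\lambda)$ and $\Phi_k(L)=\Omega(\lambda^2/x)$. Hence one hash function has
$$\mathbb ET\ge c\sum_{\lambda^2\le\varepsilon^2L\le N^{1/4}}\frac{\lambda^2}{\varepsilon^2L}=\Omega(\lambda^2\varepsilon^{-2}\log n).$$

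**Proof of Corollary 3.** We have $\mathbb ET^\gamma=\Theta\big(\sum_LL^{\gamma-1}\Pr[T\ge L]\big)$.

Let $k\ge5$. The tail is always $O(x^{-a})$. By Theorem 2(3), one hash function attains this bound throughout $\varepsilon^{-2}\le L\le\sqrt t/\varepsilon$. The endpoints of this range have ratio $\sqrt N$, so the worst-case $a$-th moment is $\Theta(\varepsilon^{-2a}\log n)$. The variance claim follows because $(\mathbb ET)^2=O(\varepsilon^{-4})$.

At fixed load and for $k\ge3$, the tail is $O(L^{-a})$, so all moments of order $\gamma<a$ are bounded. The $a$-th moment can be $\Omega(\log n)$, and therefore so can every higher moment. For $k=2$, we can have $T=\Omega(\sqrt n)$ with constant probability, so no positive moment is bounded. Finally, $\gamma<a$ is equivalent to $k\ge2\lfloor\gamma\rfloor+3$. ∎

## 6. Construction time

Let $\omega(z)$ count the keys that pass from cell $z$ to cell $z+1$ during insertion, so $D=\sum_z\omega(z)$. For every interval $I$ of length at most $t$ ending at $z$,
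$$\omega(z)\ge X(I)-|I|.$$
Equality holds when $I$ is a prefix of a run. If $z$ is empty, then $\omega(z)=0$.

### 6.1 Independence at least four

Suppose $\omega(z)\ge A\ge1$. Then some interval $I$ ending at $z$ has $\Delta(I)\ge A+\varepsilon|I|$. Let $\ell$ be the least power of two that is at least $\max\{|I|,A/\varepsilon\}$. The interval of length $\ell$ ending at $z$ is heavy.

Summing Lemma 4(b) over powers of two $\ell\ge A/\varepsilon$ gives $\Pr[\omega(z)\ge A]=O((\varepsilon A)^{-2})$. Hence $\mathbb E\omega(z)=O(1/\varepsilon)$ and $\mathbb ED=O(n/\varepsilon)$.

Fully random hashing attains this bound. Knuth's formula [6] gives
$$\mathbb ED=\frac n2\sum_{i\ge1}\frac{(n-1)\cdots(n-i)}{t^i},$$
and in our range of $\varepsilon$ every term of the sum with $i\le1/\varepsilon$ is $\Omega(1)$.

### 6.2 Upper bound for $k=2,3$

Represent the runs as disjoint intervals in $[0,2t)$. Consider a run of length $\ell$ on which the maximum of $\omega$ is $A$. It contributes at most $A\ell$ to $D$. It also has a prefix $I$ with $\Delta(I)\ge\mu$, where $\mu=\max\{A,\varepsilon\ell\}$.

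Let $g$ be the largest power of two at most $\max\{1,\varepsilon\ell/4\}$. Round $I$ outward to multiples of $g$. The resulting interval has $\Delta\ge\mu/2$ and length at most $2\ell\le16g/\varepsilon$. It is therefore a disjoint union of $O(\lambda)$ dyadic intervals $J$, each meeting the run and of length at most $2\ell$. By Cauchy–Schwarz, these intervals satisfy
$$\sum_J\Delta(J)^2\ge c\mu^2/\lambda\ge c\,\varepsilon A\ell/\lambda.$$

A dyadic interval $J$ meets at most four runs of length at least $|J|/2$. Consequently
$$D\le\frac{C\lambda}\varepsilon\sum_J\Delta(J)^2,$$
where the sum is now over all dyadic intervals of length at most $2t$ that meet $[0,2t)$. By (1), each of the $O(\log t)$ lengths contributes $O(t)$ to the expected sum. Thus $\mathbb ED=O(\lambda\varepsilon^{-1}n\log n)$.

### 6.3 Lower bound for $k=2,3$

It suffices to construct a 3-independent function. We nest the gadgets for $k=3$.

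- If $\varepsilon^{-1/14}\ge K_0$, use Gadget II. Its $K$ does not depend on $L$. Take the scales $L$ to be powers of $K$, so that $w=L$.
- Otherwise use Gadget I. Take the scales to be powers of $K=17$, so that $w=17L$.

In both cases $\log K=\Theta(\lambda)$. Use all scales with
$$\max\{L_0,\lambda^2/\varepsilon^2\}\le L\le t/40.$$
Since $N\ge n^{0.1}$ and $K\le n^{0.04}$, there are $\Omega(\log n/\lambda)$ such scales. The gadget at scale $L$ has strength $\Omega(\lambda^2/(\varepsilon^2L))$.

Lay out as many consecutive blocks of the largest width as fit in the table. There are at least two, and they cover at least half the table. A fully random function determines the keys in each of these blocks and places all remaining keys.

Now proceed down the scales. Each block independently assigns its keys to its bins using its law $\nu_m$, and these bins are the blocks of the next scale. After the last scale, keys are placed independently and uniformly within their bins. At each step, given the past, any three keys choose their bins independently and uniformly. So the resulting function is 3-independent.

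Fix a scale $L$ and consecutive blocks $B,B'$ of that scale. Let $z$ be one of the first $L$ cells of $B'$, and let $J$ be the prefix of $B'$ ending at $z$. Each scale has $\Omega(t)$ such cells $z$.

By pairwise independence and Chebyshev's inequality, $|\Delta(B)|,|\Delta(J)|\le\Gamma\sqrt L$ with probability at least $1-18/\Gamma^2\ge1/2$. Given the key sets of the blocks at this scale, the choices inside $B$ are independent of those inside $B'$. Lemma 6 therefore gives
$$\Pr[\omega(z)\ge\varepsilon L]=\Omega\big(\lambda^2/(\varepsilon^2L)\big).$$

The scales grow geometrically, so every cell satisfies $\omega(z)\ge\frac12\sum_L\varepsilon L\,\mathbf 1[\omega(z)\ge\varepsilon L]$. Summing over cells and scales,
$$\mathbb ED=\Omega\Big(t\cdot\frac{\lambda^2}\varepsilon\cdot\frac{\log n}\lambda\Big)=\Omega(\lambda\varepsilon^{-1}n\log n).$$
This completes the proof of Theorem 1. ∎

## References

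1. M. Pătraşcu and M. Thorup. On the $k$-independence required by linear probing and minwise independence. *ACM Trans. Algorithms* 12(1), Article 8, 2016. arXiv:1302.5127.
2. A. Pagh, R. Pagh and M. Ružić. Linear probing with constant independence. *SIAM J. Comput.* 39(3), 2009. arXiv:cs/0612055.
3. M. Pătraşcu and M. Thorup. The power of simple tabulation hashing. *J. ACM* 59(3), 2012. arXiv:1011.5200.
4. M. Thorup. Fast and powerful hashing using tabulation. arXiv:1505.01523.
5. M. B. T. Knudsen and M. Stöckel. Quicksort, largest bucket, and min-wise hashing with limited independence. ESA 2015. arXiv:1502.05729.
6. D. E. Knuth. *The Art of Computer Programming*, Vol. 3, Section 6.4.
7. R. O'Donnell and Y. Zhao. On closeness to $k$-wise uniformity. RANDOM 2018. arXiv:1806.03569.
8. R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
9. S. Narayanan. 3-wise independent random walks can be slightly unbounded. arXiv:1807.04910.
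10. P. Austrin and J. Håstad. Randomly supported independence and resistance. *SIAM J. Comput.* 40(1), 2011.
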